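\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bbm,amsthm}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage{hyperref,cleveref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\begin{document}

\title{Maximum Flow Cannot Be Shortcut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that directed graphs do not admit \emph{flow shortcuts}, no matter how large the shortcut may be. Informally, an $(\alpha,h)$-shortcut adds vertices and arcs to a graph so that no max-flow value grows by more than a factor $\alpha$, while each original value can be attained on paths of $h$ hops. Low-hop structures with subpolynomial $\alpha$ and $h$ underlie the parallel algorithms for approximate max-flow and fair cuts on undirected graphs, and Bernstein~et~al.~(2025) proposed a directed analogue as a way to compute exact max-flow in near-linear work and polylogarithmic depth. We construct $m$-arc DAGs on which every shortcut has $h=\Omega((m/\alpha^{12})^{1/7})$. Earlier lower bounds go through reachability, and so they must restrict the size of the shortcut.

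The lower bound extends to every packing linear program whose variables are end-to-end routes that each appear in few constraints. Our main idea is to use the moment curve to build graphs in which paths stay unique even after switching at a crossing.
\end{abstract}

\section{Introduction}

The sequential complexity of max-flow with polynomially bounded capacities is now essentially settled. Chen~et~al.~\cite{CKL22} gave an $m^{1+o(1)}$ time algorithm, and a recent preprint of Wice~\cite{Wic26} obtains $\tilde O(m)$ time, where $\tilde O(\cdot)$ hides polylogarithmic factors. A central remaining question is whether max-flow can be computed in parallel with near-linear work and polylogarithmic depth.

For approximate problems on undirected graphs, the answer is yes. A $(1+\epsilon)$-approximate max-flow can be found in $\tilde O(m/\epsilon)$ work and $\tilde O(1/\epsilon)$ depth~\cite{She17,AKL24,GKZ25}, and the \emph{fair cuts} of Li~et~al.~\cite{LNPS23} carry such algorithms over to Steiner min-cut, Gomory-Hu tree, and expander decomposition. All of these results rest on one structural fact: up to a small loss in congestion, flows in an undirected graph need only a few hops. R\"acke~\cite{Rac02} showed this by replacing the graph with a tree of logarithmic depth. Low-step flow emulators and shortcuts~\cite{HHL24,HJL25} extend it to graphs with lengths and vertex capacities.

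Exact max-flow requires handling residual graphs, which are directed. Li and Li~\cite{LL24} compute fair cuts by running Sherman's algorithm on a residual graph, preconditioned by the low-hop structure of the underlying \emph{undirected} graph. The running time grows with $1/\epsilon$, so this is too slow for exact solutions. It is natural to look for a low-hop structure for the directed graph itself. Flows on $h$-hop paths can be approximated in depth $\text{poly}(h,\log n)$ even in directed graphs~\cite{Coh95,HHS23}, and a directed approximation can be boosted to an exact solution by iterating on the residual graph. Bernstein~et~al.~\cite{BFP25} made this plan precise. They showed that an efficient construction of \emph{congestion shortcuts} for directed graphs would give exact max-flow in $\tilde O(m)$ work and polylogarithmic depth, and they left such a construction open. Haeupler, Jiang, and Saranurak~\cite{HJS26} later reduced exact max-flow to $n^{o(1)}$-approximation on DAGs.

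The known obstacles to this plan come from reachability. Hesse~\cite{Hes03} showed that a linear number of new arcs cannot always make the diameter subpolynomial, and Bernstein~et~al.~\cite{BFH26} recently proved polynomial lower bounds when new vertices are allowed as well. Bounds of this kind say nothing once $n^2$ arcs are allowed, since the transitive closure has diameter one. In particular, they leave the plan open for dense graphs, and they leave open whether flows are any harder to shortcut than reachability.

In this paper, we show that flows cannot be shortcut at \emph{any} size. We ask very little of an $(\alpha,h)$-shortcut. It may add arbitrarily many vertices and arcs, and it only has to handle one source and one sink at a time (\Cref{def:shortcut}).

\begin{theorem}\label{thm:main}
For every $m\ge1$ and $\alpha\ge1$, there is a unit-capacity DAG with at most $m$ arcs for which every $(\alpha,h)$-shortcut has $h=\Omega((m/\alpha^{12})^{1/7})$. In particular, there is such a DAG for which every shortcut has $\max\{\alpha,h\}=\Omega(m^{1/19})$.
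\end{theorem}

One might hope to escape this bound with a structure that does not contain the original graph, or that is not a graph at all. We therefore also consider \emph{route systems} (\Cref{def:route}). These are arbitrary packing linear programs whose variables are source-to-sink routes, and their \emph{sparsity} is the largest number of constraints in which one route appears. The trees, emulators, and flow shortcuts above are all route systems, with one constraint per hop.

\begin{theorem}\label{thm:route}
For every $m\ge1$, $\alpha\ge1$, and $\epsilon>0$, there are unit-capacity graphs with at most $m$ edges as follows.
\begin{enumerate}
\item A DAG for which every route system of quality $\alpha$ has sparsity $\Omega(m^{1/7}/\alpha^3)$.
\item A DAG for which every route system of multi-commodity quality $\alpha$ has sparsity $\Omega(m^{1/3}/\alpha^3)$.
\item An undirected graph with lengths for which every route system of multi-commodity quality $\alpha$ and length slack $1+\epsilon$ has sparsity $\Omega(\min\{1/\epsilon,\sqrt m\}/\alpha^3)$.
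\end{enumerate}
\end{theorem}

The third item applies to the length-constrained flow shortcuts of~\cite{HJL25}, and shows that a polynomial dependence on $1/\epsilon$ is necessary there at any size. The same holds in the setting of Li and Li. If a flow leaves an $\epsilon$ fraction of every edge unused, then R\"acke's tree gives a route system of quality $\tilde O(1/\epsilon)$ and sparsity $O(\log n)$ for the residual graph. No structure built for the residual graph itself can make both parameters subpolynomial in $1/\epsilon$.

\begin{theorem}\label{thm:residual}
For every small enough $\epsilon>0$, there are a unit-capacity undirected graph and a flow of congestion $1-\epsilon$ whose residual graph has no route system with quality and sparsity both at most $\epsilon^{-1/106}$.
\end{theorem}

These theorems rule out an approach. They are not lower bounds against all parallel algorithms, and they do not apply to algebraic methods, interior point methods, or structures tailored to a single pair $(s,t)$. We do not claim that the exponents are tight.

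Our hard graph is a union of long paths, called lines, with many lines through a typical bottleneck arc. The lines through one bottleneck can carry only one unit of flow together, so a shortcut must make them compete for some arc. We show that it needs a different arc for each bottleneck on a line. The difficulty is that a single-commodity flow may connect the start of one line to the end of another, and such a flow could avoid the bottleneck. Layered lattice graphs with \emph{unique} paths are a standard tool~\cite{Hes03,CE06,HP18} (see~\cite{BHT23} for a general framework), and versions of them suffice for items 2 and 3 of \Cref{thm:route}. For single-commodity flow, we need paths to remain unique after one switch between lines. We obtain this from the classical neighborliness of the moment curve~\cite{Gal63}, together with one more coordinate that fixes the order of the steps.

\subsection{Preliminaries}

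All graphs are finite and have positive capacities. We view a \emph{flow} as a collection of paths with positive weights. Its \emph{congestion} is the maximum, over all edges or arcs, of the total weight of the paths using the edge divided by its capacity. A flow is \emph{feasible} if its congestion is at most $1$. In an \emph{$(s,t)$-flow}, all paths go from $s$ to $t$, and the \emph{value} is their total weight. We write $\lambda_G(s,t)$ for the maximum value of a feasible $(s,t)$-flow in $G$. Note that $\lambda_G(s,t)>0$ exactly when $s$ can reach $t$.

Let $\1_v$ be the indicator vector of vertex $v$. A flow \emph{routes} the demand $d\in\R^V$ obtained by summing $\1_s-\1_t$ over its $(s,t)$-paths, with weights. By flow decomposition, we may assume without increasing the congestion that all paths go from vertices with $d_v>0$ to vertices with $d_v<0$. Given a flow in an undirected graph that sends a net amount $f$ from $u$ to $v$ along an edge of capacity $c$, the \emph{residual graph} has an arc $(u,v)$ of capacity $c-f$ and an arc $(v,u)$ of capacity $c+f$.

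We now define the two structures that we study.

\begin{definition}\label{def:shortcut}
An \emph{$(\alpha,h)$-shortcut} of a directed graph $G=(V,E)$ is a directed graph $H$, obtained from $G$ by adding any number of vertices and arcs with arbitrary capacities, such that for all distinct $s,t\in V$,
\begin{enumerate}
\item $\lambda_H(s,t)\le\alpha\cdot\lambda_G(s,t)$, and
\item $H$ has a feasible $(s,t)$-flow of value $\lambda_G(s,t)$ whose paths have at most $h$ arcs.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:route}
A \emph{route system} for a graph $G=(V,E)$ consists of finitely many \emph{routes} and \emph{resources}. Each route $r$ has a start $s_r\in V$ and an end $t_r\in V$, and consumes an amount $w(e,r)\ge0$ of each resource $e$. It \emph{uses} $e$ if $w(e,r)>0$. The \emph{sparsity} of the system is the largest number of resources used by one route.

A \emph{routing} is a nonnegative vector $x$ indexed by the routes. It is \emph{feasible} if its load $w(e,x)=\sum_rw(e,r)x_r$ is at most $1$ on every resource $e$. We write $|x|=\sum_rx_r$, and $x(s,t)$ for the total amount on routes from $s$ to $t$. The system has \emph{quality} $\alpha$ if the following hold.
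\begin{itemize}
\item \textup{(Forward)} If a feasible flow in $G$ routes $d$, then some feasible routing $x$ has $\sum_tx(v,t)=\max\{d_v,0\}$ and $\sum_sx(s,v)=\max\{-d_v,0\}$ for all $v\in V$.
\item \textup{(Backward)} If $x$ is a feasible routing, then some flow in $G$ of congestion at most $\alpha$ routes $\sum_rx_r(\1_{s_r}-\1_{t_r})$.
\end{itemize}
\end{definition}

For example, any capacitated graph whose vertex set contains $V$ gives a route system of sparsity at most $h$. The routes are its paths of at most $h$ edges between vertices of $V$, and a route consumes $1/c$ of each edge of capacity $c$ on it.

We also use two stronger notions, following~\cite{HJL25}. A route system has \emph{multi-commodity quality} $\alpha$ if every feasible flow in $G$ can be mapped to a feasible routing, and every feasible routing can be mapped to a flow of congestion at most $\alpha$, so that both maps preserve the amount sent between each ordered pair of vertices. Suppose further that edges and routes have lengths, and define the length of a flow or routing to be that of the longest path or route in its support. The system has \emph{length slack} $1+\epsilon$ if, in addition, the first map increases length by a factor of at most $1+\epsilon$ and the second map does not increase it.

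\section{Shortcut Lower Bound}\label{sec:shortcut}

This section proves \Cref{thm:main}. We prove it in the following form, which says that no shortcut improves on the graph itself by more than a constant factor.

\begin{theorem}\label{thm:main-convenient}
For every $\alpha\ge1$ and integer $L\ge2$, there is a unit-capacity DAG with $O(\alpha^{12}L^7)$ arcs whose paths have at most $2L+3$ arcs, and for which every $(\alpha,h)$-shortcut has $h\ge L/2$.
\end{theorem}

\Cref{thm:main} follows by taking the largest $L$ for which the graph has at most $m$ arcs. If there is no such $L$, then the claimed bound is at most a constant, and a single arc will do.

The graph is built from the following incidence structure.

\begin{definition}
A \emph{$(K,L)$-line system} consists of a set $\cP$ of \emph{points}, partitioned into layers $0,\ldots,L-1$, and a nonempty set $\cL$ of \emph{lines}. Each line consists of one point from each layer, and each point is on some line. We require that
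\begin{enumerate}
\item two distinct lines share at most one point,
\item the lines are partitioned into $K$ \emph{classes}, each consisting of pairwise disjoint lines, and
\item $|\cP|\le32L|\cL|/K$, i.e., the average point is on at least $K/32$ lines.
\end{enumerate}
\end{definition}

The \emph{network} $G$ of a line system is the following unit-capacity DAG.
\begin{enumerate}
\item For each point $p$, create vertices $p^-,p^+$ and the arc $e_p=(p^-,p^+)$.
\item For each line $\ell$ with points $p_0,\ldots,p_{L-1}$ in layer order, create vertices $a_\ell,b_\ell$, the arcs $(a_\ell,p_0^-)$ and $(p_{L-1}^+,b_\ell)$, and the \emph{step arcs} $(p_{i-1}^+,p_i^-)$ for $1\le i\le L-1$. Together with the arcs $e_{p_i}$, these form a path $\pi_\ell$ from $a_\ell$ to $b_\ell$.
\item For each point $p$, create vertices $s_p,t_p$ and the arcs $(s_p,a_\ell)$ and $(b_\ell,t_p)$ for all lines $\ell\ni p$.
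\end{enumerate}
The network has at most $5L|\cL|$ arcs, and its paths have at most $2L+3$ arcs. Let $G^\circ$ be the undirected graph obtained from $G$ by deleting all vertices $s_p,t_p$ and ignoring directions.

We will use three line systems, which we construct in \Cref{sec:construction}. Only properties (a) and (b) are needed in this section.

\begin{restatable}{theorem}{LineSystems}\label{thm:lines}
For all integers $K,L\ge2$, there are $(K,L)$-line systems $\cS_5,\cS_2,\cS_1$ with $L^6K^{12}$, $L^2K^4$, and $LK^2$ lines, respectively, such that the following hold.
\begin{enumerate}[(a)]
\item In the network of $\cS_5$, if the lines $\ell,\ell'$ (possibly equal) both contain $p$, then every path from $a_\ell$ to $b_{\ell'}$ uses $e_p$.
\item In the network of $\cS_5$, if the lines $\ell',\ell''\ne\ell$ meet $\ell$ in layers $z'<z''$, respectively, then there is no path from $a_{\ell''}$ to $b_{\ell'}$.
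\item Each line $\ell$ of $\cS_5$ has an integer $\psi(\ell)$ such that for any two distinct lines $\ell,\ell'$ in the same class, $|\psi(\ell')-\psi(\ell)|\le3LK^2$, and $\psi(\ell')>\psi(\ell)$ if the network has a path from $a_\ell$ to $b_{\ell'}$.
\item In the network of $\cS_2$, the only path from $a_\ell$ to $b_\ell$ is $\pi_\ell$.
\item The graph $G^\circ$ of $\cS_1$ has positive integer edge lengths under which all paths $\pi_\ell$ have the same length $D\le3K^2L$, and $\pi_\ell$ is the unique shortest path between $a_\ell$ and $b_\ell$.
\end{enumerate}
\end{restatable}

For the rest of this section, let $K=\ceil{64\alpha}$, let $G$ be the network of $\cS_5$, and let $H$ be an $(\alpha,h)$-shortcut of $G$. For each line $\ell$ we have $\lambda_G(a_\ell,b_\ell)=1$, so we can fix a feasible $(a_\ell,b_\ell)$-flow $g_\ell$ of value $1$ in $H$ whose paths have at most $h$ arcs.

We say that an arc of $H$ is \emph{shared at} a point $p$ if it is used by both $g_\ell$ and $g_{\ell'}$ for two distinct lines $\ell,\ell'\ni p$. A path of $g_\ell$ is \emph{blocked at} a point $p\in\ell$ if it contains an arc shared at $p$. We first show that at every point, little flow can remain unblocked.

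\begin{lemma}\label{lem:many-blocked}
For every point $p$, the paths of the flows $g_\ell$ with $\ell\ni p$ that are not blocked at $p$ have total weight at most $\lambda_H(s_p,t_p)\le\alpha$.
\end{lemma}
\begin{proof}
Each arc on these paths is used by only one of the flows $g_\ell$ with $\ell\ni p$, and that flow is feasible. So the paths together form a feasible flow.

Extend each such path of $g_\ell$ by the arcs $(s_p,a_\ell)$ and $(b_\ell,t_p)$. This puts weight at most $1$ on each of these unit-capacity arcs. We claim that they carried no flow before. In $G$, no arc enters $s_p$ and no arc leaves $t_p$, so $\lambda_G(a_{\ell'},s_p)=\lambda_G(t_p,b_{\ell'})=0$ for every line $\ell'$. The same then holds in $H$, so no path of $g_{\ell'}$ visits $s_p$ or $t_p$. The extended paths therefore form a feasible $(s_p,t_p)$-flow in $H$.

Finally, every path from $s_p$ to $t_p$ in $G$ contains a path from $a_\ell$ to $b_{\ell'}$ for some $\ell,\ell'\ni p$. By \Cref{thm:lines}(a), it uses $e_p$. Hence $\lambda_G(s_p,t_p)\le1$ and $\lambda_H(s_p,t_p)\le\alpha$.
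\end{proof}

Next, we show that a path with few arcs cannot be blocked often.

\begin{lemma}\label{lem:few-blocked}
For every line $\ell$, each arc used by $g_\ell$ is shared at no more than one point of $\ell$. Consequently, each path of $g_\ell$ is blocked at no more than $h$ points.
\end{lemma}
\begin{proof}
Suppose that an arc $e$ is shared at points $p',p''\in\ell$ in layers $z'<z''$. Then there are lines $\ell'\ni p'$ and $\ell''\ni p''$, both different from $\ell$, such that $g_{\ell'}$ and $g_{\ell''}$ use $e$. Follow a path of $g_{\ell''}$ from $a_{\ell''}$ to $e$, and then a path of $g_{\ell'}$ from $e$ to $b_{\ell'}$. This shows that $\lambda_H(a_{\ell''},b_{\ell'})>0$, and hence $\lambda_G(a_{\ell''},b_{\ell'})>0$, contradicting \Cref{thm:lines}(b).
\end{proof}

We finish by double counting.

\begin{proof}[Proof of \Cref{thm:main-convenient}]
The graph $G$ has at most $5L^7K^{12}=O(\alpha^{12}L^7)$ arcs. Let $W$ be the sum, over all lines $\ell$ and points $p\in\ell$, of the weight of the paths of $g_\ell$ that are blocked at $p$. By \Cref{lem:few-blocked}, $W\le h|\cL|$. On the other hand, there are $L|\cL|$ pairs $(\ell,p)$ with $p\in\ell$, and each $g_\ell$ has value $1$. So \Cref{lem:many-blocked} gives
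\[ W\ge L|\cL|-\sum_{p\in\cP}\lambda_H(s_p,t_p)\ge L|\cL|-\alpha|\cP|\ge\Big(1-\frac{32\alpha}K\Big)L|\cL|\ge\frac{L|\cL|}2 .\]
It follows that $h\ge L/2$.
\end{proof}

The same proof works if $h$ only bounds the weighted \emph{average} number of arcs on the paths of each flow. It also works for a random $H$ that only satisfies $\mathbb E[\lambda_H(s,t)]\le\alpha\lambda_G(s,t)$ in place of the first condition of \Cref{def:shortcut}. In that case, unreachable pairs almost surely stay unreachable, and we take expectations in the last display.

\section{Route System Lower Bounds}\label{sec:route}

This section proves \Cref{thm:route,thm:residual}. Two routes that use the same resource cannot be spliced, so \Cref{lem:few-blocked} is no longer available. We instead use the fact that all lines of one class can be routed at the same time, which limits how many lines can put a large load on one resource.

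\begin{lemma}\label{lem:counting}
Consider a $(K,L)$-line system with $K\ge256\alpha$ and a route system of sparsity $h$. Suppose that each line $\ell$ has a routing $x^\ell$ with $|x^\ell|\ge1/2$ such that
\begin{enumerate}[(i)]
\item for each class, the sum of $x^\ell$ over the lines of the class is feasible, and
\item for each point $p$, every feasible routing $y\le\sum_{\ell\ni p}x^\ell$ has $|y|\le\alpha$.
\end{enumerate}
Then $h\ge L/(2K)$.
\end{lemma}
\begin{proof}
Call a resource $e$ \emph{overloaded at} $p$ if $\sum_{\ell\ni p}w(e,x^\ell)>2$, and call a route \emph{blocked at} $p$ if it uses a resource that is overloaded at $p$. Let
\[ M=\sum_{\ell\in\cL}|x^\ell|\ge\frac{|\cL|}2,\qquad W=\sum_{\ell\in\cL}\ \sum_{p\in\ell}\ \sum_{r\text{ blocked at }p}x^\ell_r .\]

We first bound $W$ from below. Let $y^p$ be the routing $\sum_{\ell\ni p}x^\ell$ with all routes blocked at $p$ set to zero. It has load $0$ on the resources overloaded at $p$, and load at most $2$ on all others. So $y^p/2$ is feasible, and (ii) gives $|y^p|\le2\alpha$. Since $2\alpha|\cP|\le64\alpha L|\cL|/K\le L|\cL|/4\le LM/2$, we obtain
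\[ W=LM-\sum_{p\in\cP}|y^p|\ge LM-2\alpha|\cP|\ge LM/2 .\]

We now bound $W$ from above. Fix a line $\ell$ and a resource $e$. By (i), we have $w(e,x^\ell)\le1$ and $\sum_{\ell'\in\cL}w(e,x^{\ell'})\le K$. If $e$ is overloaded at $p\in\ell$, then the lines through $p$ other than $\ell$ put a total load of more than $1$ on $e$. These sets of lines are disjoint for distinct $p\in\ell$, because any other line meets $\ell$ at most once. So $e$ is overloaded at no more than $K$ points of $\ell$, and each route is blocked at no more than $hK$ points of $\ell$. Therefore $W\le hKM$, and the two bounds give $h\ge L/(2K)$.
\end{proof}

To prove \Cref{thm:route}, we obtain the routings $x^\ell$ from the forward map and condition (ii) from the backward map.

\begin{proof}[Proof of \Cref{thm:route}]
Let $K=\ceil{256\alpha}$. The paths $\pi_\ell$ of one class are vertex-disjoint, so giving each of them weight $1$ yields a feasible flow, which we call the \emph{class flow}. For each class, let $x$ be the feasible routing obtained from its class flow. For each line $\ell$ in the class, let $x^\ell$ be the restriction of $x$ to the routes from $a_\ell$ to $b_\ell$. Condition (i) of \Cref{lem:counting} then holds. We check the remaining conditions for each item.
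\begin{enumerate}
\item Take the network of $\cS_5$, and fix a class with routing $x$. Each $a_\ell$ in the class sends exactly one unit, each $b_\ell$ in the class receives exactly one unit, and no other vertex sends or receives anything. Summing over pairs of lines in the class, we get
\begin{equation}\label{eq:potential}
\sum_{\ell,\ell'}x(a_\ell,b_{\ell'})\big(\psi(\ell')-\psi(\ell)\big)=0 .
\end{equation}
Suppose that $x(a_\ell,b_{\ell'})>0$ with $\ell\ne\ell'$. The restriction of $x$ to this pair is feasible, so by the backward condition, $a_\ell$ can reach $b_{\ell'}$. By \Cref{thm:lines}(c), the corresponding term of \eqref{eq:potential} is positive. Thus no term is negative, so there is no such pair, and $|x^\ell|=1$ for every line.

Now let $y\le\sum_{\ell\ni p}x^\ell$ be feasible. By the backward condition, there is a flow of total weight $|y|$ and congestion at most $\alpha$ from $\{a_\ell:\ell\ni p\}$ to $\{b_\ell:\ell\ni p\}$. By \Cref{thm:lines}(a), all of its paths use $e_p$, so $|y|\le\alpha$.

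\item Take the network of $\cS_2$. The forward map preserves pairs, so $|x^\ell|=1$. A feasible $y\le\sum_{\ell\ni p}x^\ell$ maps back to a flow of congestion at most $\alpha$ between the pairs $(a_\ell,b_\ell)$ with $\ell\ni p$. By \Cref{thm:lines}(d), this flow uses only the paths $\pi_\ell$ with $\ell\ni p$. They all contain $e_p$, so $|y|\le\alpha$.

\item Take the graph $G^\circ$ of $\cS_1$, and assume that $4\epsilon K^2L\le1$. Again $|x^\ell|=1$. The class flows have length $D$, so each $x^\ell$ has length at most $(1+\epsilon)D<D+1$. A feasible $y\le\sum_{\ell\ni p}x^\ell$ therefore maps back to a flow of congestion at most $\alpha$ and length less than $D+1$. By \Cref{thm:lines}(e) and the integrality of the lengths, this flow uses only the paths $\pi_\ell$ with $\ell\ni p$, so $|y|\le\alpha$.
\end{enumerate}
In each case, \Cref{lem:counting} gives $h\ge L/(2K)$. The three graphs have at most $5L^7K^{12}$, $5L^3K^4$, and $5L^2K^2$ edges. Taking $L$ as large as the constraints allow gives
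\[ h=\Omega\Big(\frac{m^{1/7}}{\alpha^{19/7}}\Big),\qquad h=\Omega\Big(\frac{m^{1/3}}{\alpha^{7/3}}\Big),\qquad h=\Omega\Big(\min\Big\{\frac1{\epsilon\alpha^3},\frac{\sqrt m}{\alpha^2}\Big\}\Big) ,\]
respectively. If no $L\ge2$ meets the constraints, then the claimed bound is at most a constant. In that case a single edge will do, since a system of sparsity $0$ could send an unbounded amount across it.
\end{proof}

Finally, we show that the first item tolerates reverse arcs of small capacity.

\begin{proof}[Proof of \Cref{thm:residual}]
Let $\beta=\epsilon^{-1/106}$, $K=\ceil{768\beta}$, and $L=\ceil{3K\beta}$. Let $G$ be the network of $\cS_5$, which has $m=O(\beta^{26})$ arcs. In the undirected version of $G$, send $1-\epsilon$ units along every edge, against the direction of its arc. The residual graph $G'$ has capacity $2-\epsilon$ on each arc of $G$ and capacity $\epsilon$ on each reversed arc.

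In any flow of congestion at most $\beta$ in $G'$, the paths that use a reversed arc have total weight at most $\eta=\beta\epsilon m$. We have $m^3\eta=O(\beta^{105}\epsilon)=O(1/\beta)$, which is at most $1/4$ for small enough $\epsilon$.

Consider a route system of quality $\beta$ for $G'$. The class flows are feasible in $G'$, so we can define $x$ and $x^\ell$ as in the previous proof, and \eqref{eq:potential} still holds. We split the pairs of distinct lines $\ell,\ell'$ in a class into two kinds.
\begin{itemize}
\item Suppose that $G$ has no path from $a_\ell$ to $b_{\ell'}$. Applying the backward condition to the restriction of $x$ to this pair gives $x(a_\ell,b_{\ell'})\le\eta$. There are at most $m^2$ such pairs, so they carry at most $m^2\eta$ in total. Since $3LK^2\le m$, they contribute at least $-m^3\eta$ to \eqref{eq:potential}.
\item Every other pair has $\psi(\ell')-\psi(\ell)\ge1$. By \eqref{eq:potential}, these pairs carry at most $m^3\eta$ in total.
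\end{itemize}
It follows that $|x^\ell|\ge1-2m^3\eta\ge1/2$ for every line.

Now let $y\le\sum_{\ell\ni p}x^\ell$ be feasible, and consider the flow given by the backward condition. By \Cref{thm:lines}(a), each of its paths uses $e_p$ or a reversed arc, so $|y|\le2\beta+\eta\le3\beta$. \Cref{lem:counting} with $\alpha=3\beta$ shows that the sparsity is at least $L/(2K)>\beta$.
\end{proof}

\section{Line Systems from the Moment Curve}\label{sec:construction}

In this section, we construct the line systems and prove \Cref{thm:lines}, which we restate.

\LineSystems*

All three systems come from one construction, in dimension $k\in\{5,2,1\}$. For a \emph{direction} $q\in\{1,\ldots,K\}$ and an index $i\in\{1,\ldots,L-1\}$, let $v(i,q)\in\Z^k$ consist of the first $k$ coordinates of
\[ (q,\ q^2,\ q^3,\ q^4,\ iq) .\]
Let $(R_1,\ldots,R_5)=(LK,LK^2,LK^3,LK^4,L^2K)$ and $X=\prod_{j=1}^k\{0,\ldots,R_j-1\}$. For each $x\in X$ and each direction $q$, the system $\cS_k$ has a line whose point in layer $z$ is
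\[ \Big(z,\ x+\sum_{i=1}^zv(i,q)\Big),\qquad z=0,\ldots,L-1 .\]
The set $\cP$ consists of all points on these lines, and the lines of each direction form a class.

\begin{lemma}\label{lem:is-system}
Each $\cS_k$ is a $(K,L)$-line system with the number of lines stated in \Cref{thm:lines}.
\end{lemma}
\begin{proof}
There are $K|X|$ lines, which equals $L^6K^{12}$, $L^2K^4$, and $LK^2$ for $k=5,2,1$. A line is determined by its direction and any one of its points, so the lines of a class are disjoint. If two lines of directions $q\ne q'$ meet in layer $z$, then their first coordinates in any other layer $z'$ differ by $(z'-z)(q-q')\ne0$. Finally, coordinate $j$ of every point is in $\{0,\ldots,2R_j-1\}$, so $|\cP|\le2^kL|X|\le32L|\cL|/K$.
\end{proof}

Give each step arc the direction of its line. A path in the network from $a_\ell$ to $b_{\ell'}$ visits one point in each layer, from the first point of $\ell$ to the last point of $\ell'$. It is described by the directions $q_1,\ldots,q_{L-1}$ of its step arcs, where step $i$ adds $v(i,q_i)$ to the position.

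Our main tool is a family of potentials on the points. For a polynomial $P(u)=\sum_jc_ju^j$ of degree at most $\min\{k,4\}$, define
\[ \Phi_P(z,x)=c_0z+\sum_{j\ge1}c_jx_j .\]
A step of direction $q$ changes $\Phi_P$ by exactly $P(q)$. So if $P$ is nonnegative, then $\Phi_P$ never decreases along a path, and it is constant on each line whose direction is a root of $P$.

\begin{lemma}\label{lem:switch}
Property (a) of \Cref{thm:lines} holds.
\end{lemma}
\begin{proof}
Let $\ell,\ell'$ have directions $q,q'$, and let $p$ be in layer $z$. Consider a path from $a_\ell$ to $b_{\ell'}$ with directions $q_1,\ldots,q_{L-1}$, and take $P(u)=(u-q)^2(u-q')^2$. The potential $\Phi_P$ equals $\Phi_P(p)$ on all of $\ell$ and all of $\ell'$. Therefore $\sum_iP(q_i)=0$, so $q_i\in\{q,q'\}$ for every $i$. If $q=q'$, then the path follows $\ell$ and we are done.

Otherwise, let $I=\{i:q_i=q\}$. Compare our path with the path that follows $\ell$ up to $p$ and $\ell'$ afterwards, which has direction $q$ exactly at the steps in $I_0=\{1,\ldots,z\}$. The two paths have the same total displacement. Subtracting their first coordinates and their fifth coordinates gives
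\[ (q-q')(|I|-z)=0\qquad\text{and}\qquad(q-q')\Big(\sum_{i\in I}i-\sum_{i\in I_0}i\Big)=0 .\]
Among all sets of $z$ positive integers, $I_0$ is the only one with the smallest sum. So $I=I_0$, and the path follows $\ell$ up to layer $z$, where it uses $e_p$.
\end{proof}

\begin{lemma}\label{lem:order}
Properties (b), (c), and (d) of \Cref{thm:lines} hold.
\end{lemma}
\begin{proof}
For (b), let $\ell,\ell',\ell''$ have directions $q,q',q''$. Since $\ell'$ and $\ell''$ meet $\ell$ and differ from it, we have $q\notin\{q',q''\}$. Take $P(u)=(u-q')^2(u-q'')^2$. Then $\Phi_P$ is constant on $\ell'$ and constant on $\ell''$. Following $\ell$ from layer $z'$ to layer $z''$ shows that the value on $\ell''$ exceeds the value on $\ell'$ by $(z''-z')P(q)>0$. Since $\Phi_P$ never decreases along a path, there is no path from $a_{\ell''}$ to $b_{\ell'}$.

For (c) and (d), fix a direction $q$ and take $P(u)=(u-q)^2$. On the line $\ell$ of direction $q$ that starts at $x\in X$, the potential $\Phi_P$ has the constant value $\psi(\ell)=x_2-2qx_1$. Two such values differ by at most $R_2+2KR_1=3LK^2$. If $\ell,\ell'$ both have direction $q$, then any path from $a_\ell$ to $b_{\ell'}$ satisfies
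\[ \psi(\ell')-\psi(\ell)=\sum_i(q_i-q)^2 .\]
If $\ell'\ne\ell$, then the path must leave $\ell$, so some $q_i\ne q$ and the sum is positive. This proves (c). If $\ell'=\ell$, then the sum is zero and the path is $\pi_\ell$. The argument uses only the first two coordinates, so this proves (d).
\end{proof}

\begin{lemma}\label{lem:lengths}
Property (e) of \Cref{thm:lines} holds.
\end{lemma}
\begin{proof}
Give length $1$ to each edge $e_p$ and to the edge at each $b_\ell$. For a line $\ell$ of direction $q$, give length $K^2+q^2$ to its step edges and length $1+(L-1)(K^2-q^2)$ to the edge at $a_\ell$. Every path $\pi_\ell$ then has length $D=L+2+2K^2(L-1)\le3K^2L$.

Fix a line $\ell$ of direction $q$. All vertices $a_{\ell'},b_{\ell'}$ have degree one in $G^\circ$. So every path between $a_\ell$ and $b_\ell$ has the same first and last edges, and uses only edges $e_p$ and step edges in between. For each point $p=(z,x)$, define
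\[ \phi(p^-)=(K^2-q^2+1)z+2qx\qquad\text{and}\qquad\phi(p^+)=\phi(p^-)+1 .\]
Crossing $e_p$ forward increases $\phi$ by its length. Crossing a step edge of direction $q'$ forward increases $\phi$ by
\[ K^2-q^2+2qq'=(K^2+q'^2)-(q-q')^2 .\]
This amount is positive and at most the length of the edge, with equality only if $q'=q$. Crossing either kind of edge backward decreases $\phi$. So the length of the middle part of the path is at least the difference in $\phi$ between its ends. Equality holds exactly when the path crosses every edge forward and all of its steps have direction $q$, that is, when the path is $\pi_\ell$.
\end{proof}

Together, \Cref{lem:is-system,lem:switch,lem:order,lem:lengths} prove \Cref{thm:lines}.

\end{document}
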